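\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cH{{\mathcal H}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}

\title{Exact Tur\'an numbers of Berge books in higher uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The book $B_t$ is the graph formed by $t$ triangles on a common edge. Gerbner determined the largest size of an $r$-uniform $n$-vertex Berge-$B_t$-free hypergraph exactly for $r=3$ and large $n$, and asymptotically for $r\le 2t+2$. For larger $r$ it is known to be $o(n^2)$.

We show that for every $3\le r\le 2t+2$ and all large $n$, this number exceeds the size of a simple product construction by a constant $c(r,t)$. If $r\ge t+2$, then $c(r,t)=0$. Otherwise $c(r,t)$ is the optimum of an explicit finite problem. For fixed $r$ it equals $(C_{r-1}-1)t^2+O(t)$, where $C_{r-1}$ is a Catalan number, and we give a closed formula when $t$ is large and $r-1$ divides $t+1$. This disproves a conjecture of Gerbner for every $r\ge 4$. We also show that for $t=3r-4$ and large $r$, finding $c(r,t)$ is equivalent to finding a Zarankiewicz number.
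\end{abstract}

\section{Introduction}

A hypergraph is a \textit{Berge copy} of a graph $F$, or a Berge-$F$, if its hyperedges can be matched with the edges of a copy of $F$ so that each edge lies inside its hyperedge. This copy of $F$ is called the \textit{core}. The definition is due to Gerbner and Palmer \cite{gp1}. We write $\ex_r(n,\textup{Berge-}F)$ for the maximum number of hyperedges in an $r$-uniform hypergraph on $n$ vertices that contains no Berge-$F$. The starting point of our topic is the case of the triangle.

\begin{thm}[Gy\H ori \cite{gyori}]
For large $n$ we have $\ex_3(n,\textup{Berge-}K_3)=\lfloor n^2/8\rfloor$ and $\ex_4(n,\textup{Berge-}K_3)\le n^2/16$.
\end{thm}

Xu, Zeng and Zhang \cite{xzz} recently obtained both of these numbers exactly for every $n$. Gr\'osz, Methuku and Tompkins \cite{GMT} showed that $\ex_r(n,\textup{Berge-}K_3)=o(n^2)$ for $r\ge 5$.

The \textit{book} $B_t$ has a \textit{rootlet edge} $uv$ and $t$ \textit{page vertices}, each joined to $u$ and $v$. Ghosh, Gy\H ori, Nagy-Gy\"orgy, Paulos, Xiao and Zamora \cite{ggnpxz} proved $\ex_3(n,\textup{Berge-}B_t)=n^2/8+o(n^2)$. Gerbner \cite{gerb} proved $\ex_r(n,\textup{Berge-}B_t)=o(n^2)$ for $r\ge 2t+3$. From now on we assume $3\le r\le 2t+2$ and put
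\[k=\min\{r-1,t+1\},\qquad \ell=r-k,\]
so that $1\le \ell\le k$. To our knowledge, the best result in this range is the following.

\begin{thm}[Gerbner \cite{book}]\label{old}
Let $t\ge 2$.

\textbf{(i)} For large $n$, $\ex_3(n,\textup{Berge-}B_t)$ equals $\lfloor n^2/8\rfloor$ if $t=2$, and $\lfloor n^2/8\rfloor+(t-1)^2$ if $t\ge 3$.

\textbf{(ii)} $\ex_r(n,\textup{Berge-}B_t)=\frac{n^2}{4k\ell}+o(n^2)$.
\end{thm}

The last section of \cite{book} sketches how to lower the error term in \textbf{(ii)} to $O(n)$ and raises the problem of the exact value. We prove an exact result in the whole range. Let
\[M(n)=\max\{ab:\ a,b \text{ are non-negative integers and } ka+\ell b\le n\}.\]

\begin{thm}\label{main}
Let $t\ge 1$ and $3\le r\le 2t+2$. There is an integer $c(r,t)\ge 0$ such that for every sufficiently large $n$,
\[\ex_r(n,\textup{Berge-}B_t)=M(n)+c(r,t).\]
If $r\ge t+2$, then $c(r,t)=0$.
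\end{thm}

In particular, $\ex_r(n,\textup{Berge-}B_2)=M(n)$ for $r=3,4,5,6$ and large $n$. For $r\le t+1$, the constant $c(r,t)$ is the optimum of a finite problem that we describe in Section 3. The next theorem concerns its value. Let $C_k=\frac1k\binom{2k}{k+1}$ be the $k$th Catalan number.

\begin{thm}\label{const}
Let $3\le r\le t+1$, so that $k=r-1$. Put $s=t+1-k$ and $\gamma=C_k-1$.

\textbf{(i)} We have $c(r,t)\le \gamma s^2$. If $s\ge 2$, then $c(r,t)\ge s^2$. If $s\ge k$, then $c(r,t)\ge \gamma k\lfloor s/k\rfloor(s-k+1)$.

\textbf{(ii)} Let $r\ge 4$. There are integers $\rho_0,\dots,\rho_{k-1}$ depending only on $r$, with $\rho_0=0$ and $0<\rho_j\le\gamma j$ for $j>0$, such that for all sufficiently large $t$ with $t+1\equiv j \pmod k$,
\[c(r,t)=(s-k+1)(\gamma s-\rho_j).\]
\end{thm}

For $r=3$ we have $\gamma=1$, and we recover \textbf{(i)} of Theorem \ref{old}. If $r\ge 4$, $t\ge t_0(r)$, $r-1$ divides $t+1$ and $n$ is large, then we obtain
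\[\ex_r(n,\textup{Berge-}B_t)=\max_{a\in\mathbb N} a\bigl(n-(r-1)a\bigr)+(C_{r-1}-1)(t-r+2)(t-2r+4).\]
For $r=4$ this is $\lfloor n^2/12\rfloor+4(t-2)(t-4)$. Gerbner \cite{book} conjectured that the additive term $(t-1)^2$ of the 3-uniform case is also correct for larger $r$, provided $t>r-2$. Since $\gamma\ge 4$ for $r\ge 4$, the conjecture fails for every $r\ge 4$ once $t$ is large.

One would like a closed formula for $c(r,t)$ for all $r$ and $t$. We do not obtain one, and our last result shows what stands in the way. Let $z_k$ be the maximum of $\sum_i|Z_i|$ over all sequences $Z_1,\dots,Z_{2k-1}$ of subsets of a $k$-set such that every pair lies in at most $k$ of them. This is the Zarankiewicz number $z(k,2k-1;2,k+1)$.

\begin{thm}\label{zar}
If $r$ is large enough and $k=r-1$, then
\[c(r,3r-4)=4k\left(\binom{2k}{k+1}-2k^2+z_k\right).\]
\end{thm}

Section 2 collects the tools and two general facts about Berge-$B_t$-free hypergraphs. In Section 3 we give the constructions and then prove Theorems \ref{main}, \ref{const} and \ref{zar}. Section 4 discusses what remains open.

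\section{Preliminaries}

We rely on three classical results. By the triangle removal lemma \cite{rsz}, an $n$-vertex graph with $o(n^3)$ triangles has a set of $o(n^2)$ edges that meets every triangle. By the Erd\H os--Simonovits stability theorem \cite{erd,sim}, an $n$-vertex triangle-free graph with $n^2/4-o(n^2)$ edges has a bipartite subgraph with $n^2/4-o(n^2)$ edges. Finally, a network with integer capacities has an integral maximum flow \cite{ff}.

Except in the proof of Theorem \ref{zar}, $r$ and $t$ are fixed and asymptotic notation refers to $n\to\infty$. Let $g=\gcd(k,\ell)$ and let $z_0$ be the remainder of $n$ modulo $g$. If $ka+\ell b\le n$, then $ka+\ell b\le n-z_0$, and equality can be achieved with $|ka-\ell b|=O(1)$. Hence
\begin{equation}\label{Mn}
M(n)=\frac{(n-z_0)^2}{4k\ell}-O(1).
\end{equation}

A set of pairs \textit{can be represented} in a hypergraph if we can assign distinct hyperedges to the pairs, each containing its pair. The \textit{shadow graph} $G$ of a hypergraph $\cH$ consists of the pairs that lie in some hyperedge. Words such as edge, neighbor and clique always refer to $G$. An edge is \textit{light} if it lies in exactly one hyperedge, and \textit{heavy} if it lies in at least $2t+1=|E(B_t)|$ hyperedges. As in \cite{gerb,book}, we use that a copy of $B_t$ in $G$ is the core of a Berge-$B_t$ as soon as its non-heavy edges can be represented: hyperedges for the heavy edges can be chosen greedily afterwards.

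We say that a vertex $w\notin\{u,v\}$ \textit{splits} the edge $uv$ if $uw$ and $vw$ can be represented. If a common neighbor $w$ of $u$ and $v$ does not split $uv$, then $uw$ and $vw$ are both light and lie in the same hyperedge.

In the rest of this section, $\cH$ is an $r$-uniform Berge-$B_t$-free hypergraph on $n$ vertices. Let $K=2rt$ and $K_0=1+K^{r-2}$. The first two parts of the next statement are variants of observations in \cite{book}.

\begin{proposition}\label{basic}
\textbf{(i)} Every edge is split by fewer than $K$ vertices.

\textbf{(ii)} A clique of heavy edges has at most $t+1$ vertices. If it has exactly $t+1$, then no vertex outside it splits any of its edges.

\textbf{(iii)} Every vertex $x$ lies in at most $K_0d_G(x)$ hyperedges and in $O(n)$ triangles of $G$.
\end{proposition}

\begin{proof}
Suppose that $K$ vertices split $uv$. Choose a hyperedge for $uv$, and then choose page vertices one by one, each with two hyperedges. As long as we have fewer than $t$ pages, the chosen hyperedges cover fewer than $K$ vertices. So some splitting vertex is uncovered, and its two hyperedges are new. This gives a Berge-$B_t$ and proves \textbf{(i)}. In \textbf{(ii)}, a violation gives a copy of $B_t$ whose non-heavy edges can be represented.

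At most $d_G(x)$ hyperedges contain a light edge at $x$. If $h\ni x$ is any other hyperedge and $u\in h\setminus\{x\}$, then all the remaining vertices of $h$ split $xu$. By \textbf{(i)} there are at most $K^{r-2}d_G(x)$ such hyperedges. Finally, if a triangle $xuw$ is not inside a hyperedge, then $w$ splits $xu$. This proves \textbf{(iii)}.
\end{proof}

Let $S\subseteq E(G)$. A hyperedge is \textit{$S$-regular} if it can be partitioned into two parts, each of order between $\ell$ and $k$, such that the pairs inside the parts belong to $S$, while the pairs between the parts are light and do not belong to $S$. The number of pairs between the parts is then at least $k\ell$, with equality exactly when the orders are $k$ and $\ell$. The next proposition is a quantitative form of the argument behind \textbf{(ii)} of Theorem \ref{old}. What matters for us is that the error term is linear in $|S|$.

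\begin{proposition}\label{regular}
If $S\subseteq E(G)$ meets every triangle of $G$, then all but $O(|S|)$ hyperedges are $S$-regular. Consequently, $k\ell|E(\cH)|\le |E(G)\setminus S|+O(|S|)$.
\end{proposition}

\begin{proof}
Discard a hyperedge $h$ if it contains an edge $uv\in S$ with one of the following properties.
\begin{itemize}
\item[(a)] $uv$ is not heavy.
\item[(b)] Some $w\in h$ splits $uv$, and $uw$ or $vw$ is not heavy.
\item[(c)] Every vertex of $h\setminus\{u,v\}$ splits $uv$.
\end{itemize}
By Proposition \ref{basic}, each edge of $S$ accounts for $O(1)$ discarded hyperedges.

Let $h$ be a remaining hyperedge. Each triangle in $h$ has an edge in $S$. By (a) and (b), it therefore has either three heavy edges, or one heavy and two light edges. By (c), $h$ contains a light edge. It follows that the heavy edges partition $h$ into exactly two cliques, and that all edges between them are light. These light edges are not in $S$ by (a). An edge inside one of the cliques forms a triangle with two light edges, so it is in $S$. Both cliques have order at most $\min\{r-1,t+1\}=k$, and hence at least $\ell$.
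\end{proof}

\section{Proofs}

We begin with the lower bounds. \textbf{Construction 1} is the one used for \textbf{(ii)} of Theorem \ref{old} in \cite{book}, with the numbers of classes optimized. Take $a$ \textit{left classes} of order $k$ and $b$ \textit{right classes} of order $\ell$, pairwise disjoint, where $ka+\ell b\le n$ and $ab=M(n)$. The hyperedges are the unions of a left and a right class. A triangle of the shadow graph that is not inside a class has two edges that lie only in one and the same hyperedge. So the core of a Berge-$B_t$ would be inside a class, which is impossible as $k<t+2$.

\smallskip

Assume now $r\le t+1$, so $k=r-1$, $\ell=1$ and $s=t+1-k\ge 1$. A pair inside a class of order $k$ has $k-2$ pages inside the class, so it can afford $s$ more. The following definitions describe the ways to spend this allowance.

A \textit{block} on an ordered pair $(P,Q)$ of disjoint $k$-sets is a family $\cB$ of $(k+1)$-subsets of $P\cup Q$. Its \textit{surplus} is $\sigma(\cB)=|\cB|-k$. A \textit{cross pair} has one vertex in $P$ and one in $Q$. For a pair $uv$ inside $P$ or inside $Q$, the \textit{load} of $\cB$ on $uv$ is the largest $m$ for which there are $m$ vertices $w_1,\dots,w_m$ in the other set such that the $2m$ pairs $uw_i$, $vw_i$ can be represented in $\cB$. Every load is at most $k$.

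The \textit{plain} block is $\{\{u\}\cup Q: u\in P\}$. It has surplus $0$, load $1$ on the pairs in $P$ and load $0$ on the pairs in $Q$. The \textit{complete} block consists of all $(k+1)$-subsets and has surplus $\gamma k$. If two members of a block share a vertex of $P$, then some pair in $Q$ has positive load, because they cannot both be $P\cup\{x\}$ with the same $x$. Therefore,
\begin{equation}\label{zero}
\text{if $\cB$ has no load on the pairs in $Q$, then its members are pairwise disjoint inside $P$.}
\end{equation}
Such a block has surplus at most $0$.

An \textit{array} consists of disjoint $k$-sets $P_1,\dots,P_p$ (the rows), $Q_1,\dots,Q_q$ (the columns) and a block on each $(P_i,Q_j)$. Its surplus is the sum of the surpluses of its blocks. It is \textit{admissible} if $q\le s$ and the following hold.
\begin{itemize}
\item[(A1)] The total load on each pair inside a row or a column is at most $s$.
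\item[(A2)] In no block can we represent a cross pair $uw$ together with $t$ further cross pairs that meet $\{u,w\}$.
\end{itemize}
Condition (A2) is automatic for blocks with at most $t$ members. It is also automatic if $s\ge k$, since then $t>2k-2$.

For $r\le t+1$ we define $c(r,t)$ as the largest surplus of an admissible array. By (\ref{zero}), deleting a row that puts no load on any column does not decrease the surplus. So it suffices to consider $p\le s^2\binom k2$, and the problem is finite. For $r\ge t+2$ we put $c(r,t)=0$.

\begin{proposition}\label{array}
Let $r\le t+1$. Suppose that the vertex set of an $r$-uniform hypergraph $\cH$ is partitioned into left classes of order $k$ and right classes of order $1$ or $k$, and that every hyperedge lies in the union of a left and a right class. Consider the array that $\cH$ induces on the classes of order $k$, with the left classes as rows.

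\textbf{(i)} If (A1) and (A2) hold, then $\cH$ is Berge-$B_t$-free.

\textbf{(ii)} If $\cH$ is Berge-$B_t$-free and all edges inside classes are heavy, then (A1) and (A2) hold.
\end{proposition}

\begin{proof}
Consider a rootlet edge inside a class. It has $k-2$ possible page vertices on its own side. A right class of order $1$ supplies no page, as it shares at most one hyperedge with each left class. The blocks are disjoint families, so the largest possible number of pages on the other side is the total load. Since $k-2+s=t-1$, condition (A1) excludes such a Berge-$B_t$. If (A1) fails and the edges inside classes are heavy, then such a Berge-$B_t$ exists.

Now consider a rootlet edge $uw$, with $u$ in a left class $P$ and $w$ in a right class $Q$. Every page vertex lies in $P\cup Q$, and its two edges are a cross pair meeting $\{u,w\}$ and a pair inside a class. If $|Q|=1$, then there is at most one hyperedge for all the cross pairs, so there is no Berge-$B_t$. If $|Q|=k$, then (A2) excludes a Berge-$B_t$, and a failure of (A2) produces one if the edges inside classes are heavy.
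\end{proof}

For \textbf{Construction 2}, take an admissible array with surplus $c(r,t)$ and choose $a$ with $a(n-ka)=M(n)$. Add rows of plain blocks until there are $a$ rows. The array stays admissible, since $q\le s$ and $k\le t$. Make the remaining $n-ka-kq$ vertices right classes of order $1$, and add the hyperedge $P_i\cup\{w\}$ for each such vertex $w$ and each $i$. For large $n$ we obtain a Berge-$B_t$-free hypergraph with $M(n)+c(r,t)$ hyperedges.

\smallskip

We turn to the upper bound in Theorem \ref{main}, again for all $3\le r\le 2t+2$. The first step is to show that an extremal hypergraph resembles Construction 1 outside a bounded set of vertices.

\begin{lemma}\label{rough}
Fix $0<\varepsilon<1/10$. Let $\cH$ be an $r$-uniform $n$-vertex Berge-$B_t$-free hypergraph with at least $M(n)$ hyperedges, where $n$ is large. Then there is a partition $V(\cH)=L\cup R\cup X$ with $|L|,|R|=n/2+o(n)$ and $|X|=O(1)$ that has the following properties. The components of $G[L]$ have order $k$ and those of $G[R]$ have order $\ell$. For each component $T$ on one side, all but at most $\varepsilon n$ vertices on the other side lie in components $T'$ with $T\cup T'\in E(\cH)$.
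\end{lemma}

\begin{proof}
By Proposition \ref{basic}, $G$ has $O(n^2)$ triangles, so a set $S$ of $o(n^2)$ edges meets all of them. By Proposition \ref{regular} and (\ref{Mn}), the triangle-free graph $G-S$ has $n^2/4-o(n^2)$ edges. By stability, a maximum cut $(V_1,V_2)$ of $G$ has $n^2/4-o(n^2)$ edges. Thus $|V_i|=n/2+o(n)$, and the number $\mu$ of non-adjacent pairs across the cut is $o(n^2)$.

A vertex with $d$ neighbors in its own part has at least $d$ neighbors in the other part, so it lies in at least $d^2-\mu$ triangles. By \textbf{(iii)} of Proposition \ref{basic}, $d\le\sqrt{\mu+O(n)}=o(n)$.

Let $Y$ be the set of vertices with at least $n/(4r)$ non-neighbors in the other part. Then $|Y|\le 8r\mu/n$. Suppose that $u\in V_1\setminus Y$ has neighbors $v_1,\dots,v_m\in V_1\setminus Y$, where $1\le m\le r-1$. As $|V_2|>n/4+rK$, some $w\in V_2$ is adjacent to all these vertices and splits none of the edges $uv_i$. The unique hyperedge containing $uw$ then contains every $v_i$. Hence $m\le r-2$ and the $v_i$ are pairwise adjacent. The same holds in $V_2$. So the components of $G[V_1\setminus Y]$ and $G[V_2\setminus Y]$ are cliques of order less than $r$. We call them \textit{cells}.

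Let $I$ be the set of edges inside $V_1$ or $V_2$. We have $|I|\le rn+|Y|\cdot o(n)=rn+o(\mu)$. Since $I$ meets every triangle, Proposition \ref{regular} gives
\[n^2/4-O(n)\le k\ell|E(\cH)|\le n^2/4-\mu+o(\mu)+O(n).\]
Therefore $\mu=O(n)$, $|Y|=O(1)$ and $|I|=O(n)$.

Call a hyperedge \textit{standard} if it is $I$-regular and is the union of a cell of order $k$ and a cell of order $\ell$. We show that all but $O(n)$ hyperedges are standard. Only $O(n)$ hyperedges meet $Y$ or are not $I$-regular. The $I$-regular hyperedges use disjoint sets of pairs across the cut, and there are at most $n^2/4$ such pairs. As $k\ell|E(\cH)|\ge n^2/4-O(n)$, only $O(n)$ of these hyperedges use more than $k\ell$ pairs. Any other non-standard hyperedge $h$ contains a vertex $u$ of some cell and misses another vertex $v$ of that cell. Let $w$ be a vertex of $h$ in the other part. Then either $vw$ is not an edge, or $w$ splits $uv$. There are $O(\mu+|I|)=O(n)$ such triples $(u,v,w)$, and each determines $h$ because $uw$ is light.

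Consequently, standard hyperedges cover all but $O(n)$ pairs across the cut. Let $X$ be the set of vertices in more than $\varepsilon n$ uncovered pairs across the cut. Then $|X|=O(1)$, and $X$ is the union of $Y$ and some cells. Any two vertices of $V_1\setminus X$ are joined by covered pairs to a common vertex of $V_2$, so their cells have the same order. The same is true for $V_2\setminus X$. Some standard hyperedge avoids $X$, so these two orders are $k$ and $\ell$. We take $L$ and $R$ to be $V_1\setminus X$ and $V_2\setminus X$ in the appropriate order.
\end{proof}

It remains to distribute the vertices of $X$. Some care is needed, because up to $g-1$ vertices can be left over, and these must not yield even one additional hyperedge.

\begin{proof}[Proof of Theorem \ref{main}]
Constructions 1 and 2 give the lower bound. Let $\cH$ be extremal and apply Lemma \ref{rough} with $\varepsilon=1/(24k\ell K_0)$. We call the components of $G[L]$ and $G[R]$ left and right classes, and denote their numbers by $a$ and $b$. Each class lies in linearly many hyperedges, so its edges are heavy.

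Let $X_0$ be the set of vertices of $X$ with neighbors in both $L$ and $R$. Let $X_L$ be the set of vertices of $X$ with no neighbor in $L$, and let $X_R=X\setminus(X_0\cup X_L)$. The vertices of $X_R$ have no neighbor in $R$.

Suppose that $x\in X_0$ is adjacent to a vertex $u$ of a left class $P$. If $P\cup Q$ is a hyperedge for a right class $Q$, then every neighbor of $x$ in $Q$ splits $xu$. So $x$ has at most $\varepsilon n+K$ neighbors in $R$, and likewise in $L$. Thus $d_G(x)\le 3\varepsilon n$, and $x$ lies in at most $n/(8k\ell)$ hyperedges.

For a left class $P$, let $\cH(P)$ be the set of hyperedges that meet $P$ and lie in $P\cup X_R$. For a right class $Q$, define $\cH(Q)$ in the same way using $X_L$. A hyperedge that avoids $X_0$ is inside $X$, or is the union of a left and a right class, or belongs to one of these sets. The \textit{trace} of a hyperedge is its intersection with $X$. A class is \textit{clean} if none of its vertices splits an edge inside $X$, and no hyperedge meeting it contains a non-heavy edge inside $X$. Since $|X|=O(1)$, all but $O(1)$ classes are clean.

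\begin{clm}\label{clean}
Let $T$ be a clean class. The trace of each member of $\cH(T)$ is a heavy clique of order between $\ell$ and $k$. If two members of $\cH(T)$ share a vertex of $T$, then their traces are disjoint and no edge joins them.
\end{clm}

\begin{proof}[Proof of Claim]
The first statement follows from $|T|\le k$ and \textbf{(ii)} of Proposition \ref{basic}. Let distinct $h,h'\in\cH(T)$ share $u\in T$. An edge $xy$ inside $X$ with $x\in h$ and $y\in h'$ would be split by $u$, so there is no such edge. If the traces intersect, then such an edge exists unless both traces are the same singleton $\{x\}$. In that case $|T|\le r-1$ forces $h=h'=T\cup\{x\}$.
\end{proof}

By the claim, each member of $\cH(T)$ covers at least $k\ell$ pairs between $T$ and $X$, and no such pair is covered by two members. Hence for clean left classes $P$ and clean right classes $Q$ we have
\[|\cH(P)|\le \beta:=\lfloor |X_R|/\ell\rfloor,\qquad |\cH(Q)|\le \alpha:=\lfloor |X_L|/k\rfloor.\]
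Let $D$ be the number of clean classes for which the inequality is strict. Let $z=|X|-k\alpha-\ell\beta$. Then $z\ge |X_0|$ and $k(a+\alpha)+\ell(b+\beta)=n-z$. In particular $z\equiv z_0\pmod g$, and so $z\ge z_0$. We obtain
\[M(n)\le |E(\cH)|\le ab+a\beta+b\alpha-D+\frac{zn}{8k\ell}+O(1)\le \frac{(n-z)^2}{4k\ell}-D+\frac{zn}{8k\ell}+O(1).\]
Together with (\ref{Mn}), this gives
\[D+\frac{(z-z_0)n}{2k\ell}\le \frac{zn}{8k\ell}+O(1).\]
If $z>z_0$, then $z-z_0\ge g>z_0$, so $z-z_0\ge z/2$, which is a contradiction for large $n$. Therefore $z=z_0<\ell$ and $D\le n/(8k)+O(1)$. Since $a,b\ge n/(2k)-o(n)$, there are a clean left class $P^*$ with $|\cH(P^*)|=\beta$ and a clean right class $Q^*$ with $|\cH(Q^*)|=\alpha$.

Every member of $\cH(Q^*)$ contains $Q^*$ and has a trace of order $k$, as $|Q^*|=\ell$. We declare these $\alpha$ traces to be left classes too. By Claim \ref{clean} and the definition of $X_L$, the $a+\alpha$ left classes are disjoint heavy cliques of order $k$, with no edges between them. We use $P^*$ to find the remaining right classes.

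\smallskip

\textbf{Case 1:} $r\ge t+2$. Now $k=t+1$, so by \textbf{(ii)} of Proposition \ref{basic}, no edge of a left class is split by a vertex outside that class.

If two members of $\cH(P^*)$ shared a vertex $x\in X$, then they would be disjoint inside $P^*$ by Claim \ref{clean}, and $x$ would split an edge of $P^*$. So the $\beta$ traces are disjoint. Each has order at least $\ell$ and $|X_R|\le \ell\beta+z$, so any two have total order at most $2\ell+z$. The intersections of the two hyperedges with $P^*$ then have total order at least $2k-z>k$, so they share a vertex. By Claim \ref{clean}, no edge joins the two traces. We declare these traces to be right classes. There are now $b+\beta$ right classes, with no edges between them.

Let $Z$ be the set of vertices in no class. For every right class $Q$ we have $|Q\cup Z|\le \ell+z\le 2\ell-1$. Each hyperedge lies in $P\cup Q\cup Z$ for some left class $P$ and some right class $Q$. Suppose that two distinct hyperedges $h,h'$ lie in the same such set. Both have at least $\ell$ vertices in $Q\cup Z$, so they share a vertex $w$ there. Both meet $P$, since $2\ell-1<r$. As $w$ splits no edge of $P$, they both meet $P$ in the same single vertex. But then $|h\cup h'|\le 2\ell\le r$, a contradiction. Hence $|E(\cH)|\le (a+\alpha)(b+\beta)\le M(n)$.

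\smallskip

\textbf{Case 2:} $r\le t+1$. Now $\ell=1$ and $z=0$, so $X_0=\emptyset$, $|X_L|=k\alpha$ and $|X_R|=\beta$. The $\beta$ members of $\cH(P^*)$ must cover each of the $k\beta$ pairs between $P^*$ and $X_R$ exactly once, and each member covers exactly $k$ pairs. So every member is of the form $P^*\cup\{x\}$, or of the form $\{u\}\cup Q$ with $u\in P^*$ and $|Q|=k$.

Fix $u\in P^*$. By Claim \ref{clean}, the traces of the members containing $u$ partition $X_R$ into heavy cliques of order $1$ or $k$, with no edges between them. We declare these to be right classes. Now every vertex is in a class, and every hyperedge lies in the union of a left and a right class. By Proposition \ref{array}, the induced array satisfies (A1) and (A2).

Let $q$ be the number of right classes of order $k$. Take one of them, $Q$, and let $x\in Q$ and $v\in P^*\setminus\{u\}$. The member of $\cH(P^*)$ covering $vx$ is not $P^*\cup\{x\}$, because $ux$ is covered only by $\{u\}\cup Q$. So its trace is a clique of order $k$ in $X_R$ containing $x$, which must be $Q$. Thus each of the $q$ columns puts a positive load on $uv$, and (A1) gives $q\le s$. The array is therefore admissible. With $a'=a+\alpha$ we conclude that
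\[|E(\cH)|\le a'(n-ka'-kq)+a'qk+c(r,t)\le M(n)+c(r,t).\qedhere\]
\end{proof}

From now on $r\le t+1$, and we study $c(r,t)$. For a block $\cB$ on $(P,Q)$, let $\lambda(\cB)$ be the average of its loads on the pairs in $Q$. We define its \textit{defect} as $\delta(\cB)=\gamma\lambda(\cB)-\sigma(\cB)$, and we put $\theta=\gamma/\binom k2$.

\begin{lemma}\label{defect}
Every block satisfies $\delta(\cB)\ge 0$. If $k\ge 3$ and $\delta(\cB)=0$, then $\cB$ is plain or complete.
\end{lemma}

\begin{proof}
We first distribute the $kC_k$ members of the complete block among the vertices of $P$. The $k$ sets $P\cup\{x\}$ form one \textit{type}. For each $T\subseteq Q$ with $|T|=i\ge 2$, the $\binom{k}{i-1}$ sets $h$ with $h\cap Q=T$ form another type. Spread a unit weight from each $h$ evenly over $h\cap P$. By symmetry, each $u\in P$ receives weight $1$ from the first type, weight $y_i:=\frac1k\binom{k}{i-1}$ from the type of an $i$-set $T$, and weight $C_k$ in total.

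Consider the network in which the source is joined to each $h$ with capacity $1$, each $h$ of type $\tau$ is joined to $(u,\tau)$ for $u\in h\cap P$, each $(u,\tau)$ is joined to $u$ with capacity equal to the above weight rounded up, and each $u$ is joined to the sink with capacity $C_k$. The weights define a flow of value $kC_k$. An integral flow of the same value partitions the complete block into families $\cE_u$, $u\in P$, each consisting of $C_k$ sets that contain $u$. Each $\cE_u$ has exactly one member of the first type, and at most $\lceil y_i\rceil$ members of the type of any given $i$-set. So the number of $h\in\cE_u$ with $h\cap Q$ inside a given $v$-set is at most $N_v$, where $N_0=0$ and
\[N_v=1+\sum_{i=2}^v\binom vi\lceil y_i\rceil\qquad (1\le v\le k).\]
Note that $N_{v+1}\ge N_v+1$. We claim that
\begin{equation}\label{Nv}
N_v-1<\theta\binom v2\qquad\text{for } 2\le v\le k-1.
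\end{equation}
The ratio $\binom vi/\binom v2$ is non-decreasing in $v$, so it suffices to check $v=k-1$, where the right side is $\gamma(k-2)/k$. For $k=3$ the inequality reads $1<4/3$, and for $k=4$ it reads $5<13/2$. Let $k\ge 5$. We have $y_2=1$, and $y_i\ge (k-1)/2$ for $3\le i\le k-1$. As $ky_i$ is an integer, $\lceil y_i\rceil\le(1+2/k)y_i$ in both cases. Vandermonde's identity gives
\[\sum_{i=2}^{k-1}\binom{k-1}{i}y_i=\frac1k\left(\binom{2k-1}{k+1}-(k-1)\right)=\frac{k-1}{2k}(C_k-2).\]
Hence $N_{k-1}-1<\frac{(k+2)(k-1)}{2k^2}\gamma\le\frac{k-2}{k}\gamma$, which proves (\ref{Nv}).

A family $\cF$ \textit{serves} a pair $xy$ in $Q$ if it has distinct members $h\ni x$ and $h'\ni y$. Let $m(\cF)$ be the number of pairs served. We show that for $\cF\subseteq\cE_u$,
\begin{equation}\label{serve}
|\cF|\le 1+\theta m(\cF),\quad\text{with equality only if $|\cF|=1$ or $\cF=\cE_u$.}
\end{equation}
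Let $U$ be the set of vertices of $Q$ that lie in at least two members of $\cF$. For each $h\in\cF$ with $h\cap Q\not\subseteq U$, add one vertex of $(h\cap Q)\setminus U$ to $U$, and call the resulting set $W$. Every pair in $W$ is served, and $|\cF|\le N_{|U|}+|W\setminus U|\le N_{|W|}$. If $|W|\le 1$, then $|\cF|\le 1$. If $2\le |W|\le k-1$, then (\ref{Nv}) gives strict inequality in (\ref{serve}). If $W=Q$, then $1+\theta m(\cF)=C_k=|\cE_u|$. This proves (\ref{serve}).

Now let $\cF_u=\cB\cap\cE_u$. These families are disjoint and the members of $\cF_u$ contain $u$. So the load on $xy$ is at least the number of families $\cF_u$ that serve $xy$. Therefore
\[\sigma(\cB)=\sum_{u\in P}(|\cF_u|-1)\le\theta\sum_{u\in P}m(\cF_u)\le\gamma\lambda(\cB).\]

Suppose that $k\ge 3$ and equality holds. Then each $\cF_u$ has one member or equals $\cE_u$. If all of them have one member, then $|\cB|=k$ and $\lambda(\cB)=0$, so $\cB$ is plain by (\ref{zero}). If $\cF_u=\cE_u$ for all $u$, then $\cB$ is complete. Otherwise $\cF_u=\cE_u$ and $|\cF_v|=1$ for some $u$ and $v$. Move the member $P\cup\{x\}$ of $\cF_u$ to $\cF_v$. Then $\cF_v$ serves some pair. By (\ref{Nv}) with $v=2$ we have $\theta>1$, so $\cF_u$ still has $\gamma>1+\theta(\binom k2-1)$ members, and by (\ref{serve}) it still serves every pair. The new families give a strictly larger lower bound on $\lambda(\cB)$, contradicting equality.
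\end{proof}

By the lemma and by symmetry, the complete block has load $k$ on every pair in $P$ and in $Q$. Also, by (A1), the surplus $\Sigma$ of an admissible array with $q$ columns satisfies
\begin{equation}\label{sum}
\Sigma\le\gamma sq-\sum_{\cB}\delta(\cB).
\end{equation}

\begin{proof}[Proof of Theorem \ref{const}]
The bound $c(r,t)\le\gamma s^2$ follows from (\ref{sum}).

Let $s\ge 2$. Add one set $P\cup\{x\}$ to the plain block. The resulting block has surplus $1$ and has $k+1\le t$ members. Only three members meet a given pair in $P$, and every page of a pair in $Q$ needs the new set. So all loads are at most $1$, and an $s\times s$ array of such blocks is admissible. This gives $c(r,t)\ge s^2$. For $r=3$ it is essentially the construction of \cite{book}.

Let $f(s)$ be the largest surplus of an array with a single column $Q$, subject only to the condition that the total load on each pair in $Q$ is at most $s$. Then $0\le f(s)\le\gamma s$ by Lemma \ref{defect}. Adding a complete block shows $f(s+k)\ge f(s)+\gamma k$, and hence $f(s)\ge\gamma k\lfloor s/k\rfloor$.

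Let $s\ge k$. Take $s-k+1$ disjoint copies of an optimal single-column array, each with its own rows, and fill all remaining positions with plain blocks. The total load on a pair in a row is at most $k+(s-k)=s$, and (A2) is automatic. Thus
\begin{equation}\label{lower}
c(r,t)\ge(s-k+1)f(s),
\end{equation}
which completes the proof of \textbf{(i)}.

For \textbf{(ii)}, let $k\ge 3$. The non-negative integers $\gamma s-f(s)$ are non-increasing along each residue class modulo $k$. So for large $s\equiv j\pmod k$ they take a constant value $\rho_j$, and $\rho_j\le\gamma j$ for $0\le j<k$. If $f(s)=\gamma s$, then in an optimal column every block is plain or complete and every pair has total load exactly $s$, so $k$ divides $s$. Hence $\rho_j>0$ for $j>0$. It remains to show that (\ref{lower}) is an equality for large $s$.

Take an optimal admissible array, with surplus $\Sigma$. If $q\le s-k+1$, then $\Sigma\le qf(s)$ and we are done. Suppose that $q\ge s-k+2$. Consider a row with $x\ge 1$ complete blocks and $y$ blocks that are neither plain nor complete. By (A1) we have $kx+(q-x-y)\le s$, so $y\ge(k-1)x-(k-2)\ge x$.

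Let $y^*$ be the number of blocks in the whole array that are neither plain nor complete. We have shown that there are at most $y^*$ complete blocks, so $\Sigma\le 2\gamma ky^*$. Each of these $y^*$ blocks has defect at least $1/\binom k2$, because $\binom k2\delta(\cB)$ is a positive integer. Now (\ref{sum}) gives
\[\Sigma\le\gamma s^2-\frac{y^*}{\binom k2}\le\gamma s^2-\frac{\Sigma}{\gamma k^3}.\]
For large $s$ this contradicts $\Sigma\ge\gamma(s-k)^2$, which follows from \textbf{(i)}.
\end{proof}

In the last proof, asymptotic notation refers to $k\to\infty$. We need a stability version of Lemma \ref{defect}. Call a block \textit{full} if it has load $k$ on every pair in $P$ and in $Q$.

\begin{proposition}\label{full}
Let $k$ be large and $\delta(\cB)\le 4k^3$. Then $\lambda(\cB)=0$ or $\cB$ is full.
\end{proposition}

\begin{proof}
Suppose that $\lambda(\cB)>0$. Then $|\cB|\ge\theta-4k^3\ge 4^k/k^5$. Call a cross pair \textit{poor} if it lies in fewer than $2k$ members of $\cB$, and take a maximal matching of poor pairs, of size $m$. At most $2k^3$ members contain a poor pair, and exactly $4^k(3/4)^m$ subsets of $P\cup Q$ contain no pair of the matching. Hence $m=O(\log k)$.

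No poor pair joins two unmatched vertices, and any $2k$ cross pairs that are not poor can be represented greedily. So each pair of unmatched vertices of $Q$ has load at least $k-m$. It follows that $\lambda(\cB)=(1-o(1))k$ and $|\cB|\ge\gamma\lambda(\cB)-4k^3=(1-o(1))\binom{2k}{k+1}$. Each cross pair lies in more than a quarter of all $(k+1)$-subsets of $P\cup Q$. Therefore no pair is poor, and $\cB$ is full.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zar}]
Here $s=2k$, so (A2) is automatic. Put $\Delta=k(2k-1)-z_k$. We have to show that $c(r,t)=4k(\gamma k-\Delta)$. Taking the whole $k$-set $k$ times, together with $k-1$ singletons, shows that $\Delta\le(k-1)^2$.

For the lower bound, take $2k$ columns and $4k$ rows. Place one complete block in each row so that each column receives two. In each row $P$, choose sets $Z_1,\dots,Z_{2k-1}\subseteq P$ attaining $z_k$, assign them to the other columns, and use the block $\{\{u\}\cup Q:u\in Z_j\}$ on the column $Q$ assigned to $Z_j$. This block has load $1$ on the pairs in $Z_j$ and no other load. So the array is admissible, and each row has surplus $\gamma k-\Delta$.

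An optimal array therefore has surplus at least $4\gamma k^2-4k^3$. As $\gamma$ grows exponentially, (\ref{sum}) implies that $q=2k$ and that every block has defect at most $4k^3$. By Proposition \ref{full}, every block is full or has $\lambda=0$. Full blocks have surplus at most $\gamma k$ and the others have surplus at most $0$, so there are at least $4k$ full blocks. Each column has at most two, so there are exactly $4k$.

Let $\cB$ be a block on $(P,Q)$ with $\lambda(\cB)=0$. By (\ref{zero}), choosing one vertex of $P$ from each member gives a set $Z\subseteq P$ of order $|\cB|$. Any two members intersect, and they can only do so in $Q$. Thus $\cB$ has positive load on every pair in $Z$.

In a row with one full block, (A1) shows that every pair lies in at most $k$ of the $2k-1$ sets $Z$ obtained from the other blocks. So the row has surplus at most $\gamma k-\Delta$. In a row with two full blocks, each of the other $2k-2$ blocks has at most one member. So the row has surplus at most $2\gamma k-2(k-1)^2\le 2(\gamma k-\Delta)$. No row has three full blocks, and a row with none has surplus at most $0$. Summing over the rows completes the proof.
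\end{proof}

\section{Concluding remarks}

Theorem \ref{main} settles the dependence on $n$ for every $r\le 2t+2$. The threshold on $n$ comes from the removal lemma, and we made no attempt to optimize it. For $r\ge 2t+3$ the problem is of Ruzsa--Szemer\'edi type: the upper bound is $o(n^2)$, while the Berge-triangle-free hypergraphs of Erd\H os, Frankl and R\"odl \cite{efr} give the lower bound $n^{2-o(1)}$.

\smallskip

For $4\le r\le t+1$ we have not evaluated $c(r,t)$ in general. By Theorem \ref{zar}, a general formula would in particular give $z_k$ for all large $k$. Convexity and a random choice show that $z_k=(\sqrt2+o(1))k^2$, but the exact value is a packing problem from design theory, and we know of no formula for it. See \cite{chm} for exact values of Zarankiewicz numbers in other ranges. Theorem \ref{zar} also shows that \textbf{(ii)} of Theorem \ref{const} does not hold without a lower bound on $t$.

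\smallskip

Two questions look more accessible. First, Construction 1 is optimal for $t\le r-2$ and is not optimal for $t\ge r$, by Theorems \ref{main} and \ref{const}. Is it optimal for $t=r-1$ when $r\ge 4$?

Second, what are the constants $\rho_j$ for $j>0$? Adding to the plain block all $(k+1)$-subsets of $P'\cup Q$, where $P'\subseteq P$ has order $j$, shows that $\rho_j\le\gamma j+j-\binom{k+j}{k+1}$. This is not always sharp. For $r=4$ and $j=2$ it gives $\rho_2\le 5$. However, taking for each pair $xy$ in $Q$ a block that consists of all $4$-subsets of $P\cup\{x,y\}$ gives $\rho_2\le 2$.

\begin{thebibliography}{99}

\bibitem{chm} G. Chen, D. Horsley, A. Mammoliti. Exact values for unbalanced Zarankiewicz numbers. arXiv:2202.05507.

\bibitem{erd} P. Erd\H os. On some new inequalities concerning extremal properties of graphs. In: \textit{Theory of Graphs} (Proc. Colloq., Tihany, 1966), Academic Press, New York (1968) 77--81.

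\bibitem{efr} P. Erd\H os, P. Frankl, V. R\"odl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. \textit{Graphs and Combinatorics} \textbf{2} (1986) 113--121.

\bibitem{ff} L. R. Ford, D. R. Fulkerson. \textit{Flows in Networks}. Princeton University Press, 1962.

\bibitem{gerb} D. Gerbner. A note on the uniformity threshold for Berge hypergraphs. \textit{European Journal of Combinatorics} \textbf{105} (2022) Article 103561.

\bibitem{book} D. Gerbner. The Tur\'an number of Berge book hypergraphs. arXiv:2111.11162. (Our references to its remarks and conjectures follow the arXiv version.)

\bibitem{gp1} D. Gerbner, C. Palmer. Extremal results for Berge hypergraphs. \textit{SIAM Journal on Discrete Mathematics} \textbf{31} (2017) 2314--2327.

\bibitem{ggnpxz} D. Ghosh, E. Gy\H ori, J. Nagy-Gy\"orgy, A. Paulos, C. Xiao, O. Zamora. Book free 3-uniform hypergraphs. \textit{Discrete Mathematics} \textbf{347} (2024) Article 113828.

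\bibitem{GMT} D. Gr\'osz, A. Methuku, C. Tompkins. Uniformity thresholds for the asymptotic size of extremal Berge-$F$-free hypergraphs. \textit{European Journal of Combinatorics} \textbf{88} (2020) Article 103109.

\bibitem{gyori} E. Gy\H ori. Triangle-free hypergraphs. \textit{Combinatorics, Probability and Computing} \textbf{15} (2006) 185--191.

\bibitem{rsz} I. Z. Ruzsa, E. Szemer\'edi. Triple systems with no six points carrying three triangles. In: \textit{Combinatorics}, Vol. II, Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland (1978) 939--945.

\bibitem{sim} M. Simonovits. A method for solving extremal problems in graph theory, stability problems. In: \textit{Theory of Graphs} (Proc. Colloq., Tihany, 1966), Academic Press, New York (1968) 279--319.

\bibitem{xzz} Y. Xu, J. Zeng, X.-D. Zhang. Tur\'an number of a matching and a Berge triangle. arXiv:2607.12300.

\end{thebibliography}

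\end{document}
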